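\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\VG}{\mathfrak{V}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\XX}{\overline{X}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\title[Quotients of cubic surfaces by explicit maps]{Quotients of cubic surfaces:\\ rationality by explicit maps}
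\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trepalin proved that, over a field of characteristic zero, the quotient of a smooth cubic surface with a rational point by a nontrivial group of automorphisms is rational, apart from one action of the group of order~$3$. We give a short elementary proof. For a solvable group, the quotient by a minimal normal subgroup is a projection or a monomial map, and induction applies. The two nonsolvable groups are settled by one identity for the discriminant of a quintic. We use neither the classification of automorphism groups of cubic surfaces nor the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\ka$ of characteristic zero. Over its algebraic closure, Castelnuovo's criterion shows that rationality of surfaces passes to finite quotients. Over $\ka$ itself this can fail, but it remains true for del Pezzo surfaces of large degree.

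\begin{theorem}[{Trepalin, see \cite[Theorem 1.1]{Tr18}}]
\label{high}
If a del Pezzo surface of degree at least~$5$ has a $\ka$-point, then its quotient by any finite group of $\ka$-automorphisms is $\ka$-rational.
\end{theorem}

Our aim is a short proof of the corresponding result in degree $3$, which is also due to Trepalin \cite{Tr16}. Here $\omega$ is a primitive cube root of unity.

\begin{theorem}
\label{main}
Let $X$ be a smooth cubic surface over $\ka$ having a $\ka$-point, and let $G \subset \Aut_{\ka}(X)$ be a nontrivial subgroup. Then $X/G$ is $\ka$-rational, except possibly when $G$ is conjugate in $\mathrm{PGL}_4(\kka)$ to $\langle \diag(1,1,\omega,\omega^2) \rangle$.
\end{theorem}

The excluded group fixes exactly three geometric points of $X$, see equation~\eqref{special} below. So this statement contains \cite[Theorem 1.2]{Tr16}, which excludes all groups of order $3$ without a curve of fixed points. Nonrational quotients do occur for the trivial group and for the excluded one \cite[Sections 1 and 6]{Tr16}; we do not revisit those examples.

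The proof in \cite{Tr16}, on which the later classification \cite{Tr19} relies in degree $3$, has three ingredients. These are the list of the eleven automorphism groups of cubic surfaces \cite{DI09}, whose subgroups are examined in turn; the resolution of quotient singularities, followed by the equivariant minimal model program; and the results of \cite{Tr18} in degree $4$ and higher. We use none of them. For solvable $G$ we diagonalize a single minimal normal subgroup $N$. Smoothness of $X$ leaves only the possibilities in Table \ref{maps}, and in each of them the quotient map can be written down. The formulas are symmetric enough to be compatible with both $G$ and the Galois group, so we can argue by induction on $|G|$. A nonsolvable $G$ is $\AG_5$ or $\SG_5$, and then we exhibit two generators of the field of invariants.

\begin{table}[ht]
\caption{}\label{maps}
\renewcommand{\arraystretch}{1.3}
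\small
\begin{tabular}{|c|c|c|}
\hline
$N$ & Quotient map & Image \\
\hline
two eigenspaces & $(x:y:z)$ or $(x:y) \times (z:t)$ & $\Pro^2$ or $\Pro^1 \times \Pro^1$ \\
\hline
$\VG_4$ & $(xt:yz) \times (yt:zx) \times (zt:xy)$ & del Pezzo of degree $6$ \\
\hline
$\CG_3^3$ & $(x^3:y^3:z^3:t^3)$ & $\Pro^2$ \\
\hline
$\CG_5$ & $(x^2y:y^2z:z^2t:t^2x)$ & $\Pro^2$ \\
\hline
$\CG_3$, three eigenspaces & $(x:y:z^2/t:t^2/z)$ & smooth cubic \\
\hline
$\CG_3^2$ & $(x^2/y:y^2/x:z^2/t:t^2/z)$ & smooth cubic \\
\hline
\end{tabular}
\end{table}

Several ideas are borrowed. Dividing by normal subgroups one at a time is the scheme of \cite{Tr14,Tr16}, and \cite[Lemma 3.2]{Tr16} shows that the quotient by the excluded group is again a cubic surface. Lemma \ref{weights} is the eigenvalue argument of Gonz\'alez-Aguilera, Liendo and Montero \cite{GL11,GLM20}. Monomial quotient maps are familiar from the work of Shioda \cite{Sh86}; see also \cite{Bi09}. Yang, Yu and Zhu \cite{YYZ25} apply them to diagonal groups acting on cubic hypersurfaces over fields with enough roots of unity, and equation \eqref{newcubic} is the surface case of the formula in \cite[Theorem 2.10]{YYZ25}. Section~4 follows the division into cases of \cite{Tr14,Tr18}, including the use of a group of order $18$ acting on the plane, but replaces the study of singular del Pezzo surfaces by formulas. The compactification of tori used there goes back to Voskresenskii \cite{Vo67}.

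The paper is organized as follows. Section 2 lists the classical facts that we use. In Section 3 we deduce Theorem \ref{main} from a small special case of Theorem \ref{high}, namely Proposition \ref{standard}. A reader who accepts Theorem \ref{high}, as \cite{Tr16} does, may stop there. In Section 4 we prove that special case too.

\begin{notation}
We write $\kka$ for an algebraic closure of $\ka$, and $\XX$ for $X \otimes \kka$. The cyclic, dihedral, symmetric and alternating groups are $\CG_n$, $\DG_{2n}$, $\SG_n$ and $\AG_n$, and $\VG_4 = \CG_2^2$. The Hirzebruch surfaces are $\F_n$. Coordinates are always chosen over $\kka$.
\end{notation}

\section{Preliminaries}

\subsection{Rational surfaces}

\begin{definition}
A surface over $\ka$ is \emph{standard} if over $\kka$ it becomes isomorphic to $\Pro^2$, to $\Pro^1 \times \Pro^1$, or to the del Pezzo surface of degree $6$.
\end{definition}

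\begin{theorem}[{see \cite[\S\S 29--30]{Ma86}}]
\label{classical}
A standard surface with a $\ka$-point is $\ka$-rational.
\end{theorem}

We also use Galois descent for projective varieties \cite[Section 4.4]{Po17} and the Lang--Nishimura theorem \cite[Theorem 3.6.11]{Po17}: if a variety with a smooth $\ka$-point has a rational map to a projective variety $Y$, then $Y(\ka) \neq \varnothing$.

\subsection{Groups}
\label{groups}

We need the following textbook facts.

\begin{itemize}
\item A minimal normal subgroup of a finite solvable group is elementary abelian. A group of order $2^a3^b$ is solvable (Burnside).
\item A finite noncyclic abelian subgroup of $\mathrm{PGL}_2(\kka)$ is conjugate to the group $\VG_4$ generated by $r \mapsto -r$ and $r \mapsto 1/r$. Every automorphism of this group is induced by its normalizer.
\item A finite subgroup of $\mathrm{GL}_2(\Z)$ is conjugate to a group of symmetries of the square fan or of the hexagonal fan. These are the fans of $\Pro^1 \times \Pro^1$ and of the del Pezzo surface of degree $6$.
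\end{itemize}

\subsection{Quotients}

Let $X$ be a smooth projective surface with a $\ka$-point, let $G \subset \Aut_{\ka}(X)$ be finite, and let $N$ be a normal subgroup of $G$. The group
$$
\Sigma = G \times \Gal(\kka/\ka)
$$
acts semilinearly on $\XX$, and $N$ is normal in $\Sigma$.

\begin{definition}
A \emph{model} of $X/N$ is a smooth projective surface $Y$ over $\ka$, with a regular action of $G/N$, that is $G/N$-equivariantly birational to $X/N$.
\end{definition}

The action of $G/N$ on a model $Y$ is faithful, and $Y/(G/N)$ is birational to $X/G$. By the Lang--Nishimura theorem, $Y$ has a $\ka$-point.

\begin{remark}
\label{descent}
Let $\varphi \colon \XX \dashrightarrow W$ be a dominant $N$-invariant rational map to a smooth projective surface over $\kka$. Then $\kka(W) \subset \kka(X)^N$, so $|N|$ divides $\deg \varphi$. If $\deg \varphi = |N|$, the two fields coincide and $\Sigma$ acts birationally on $W$. If this action is regular, Galois descent gives a model $Y$ of $X/N$ with $\overline{Y} \cong W$, and we call $W$ itself a model. The action is regular whenever $W$ is the image of $\XX$ under one or several linear systems that are permuted by $\Sigma$.
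\end{remark}

The next statement is contained in Theorem \ref{high}. It is proved independently in Section~4.

\begin{proposition}
\label{standard}
If $X$ is a standard surface with a $\ka$-point and $G \subset \Aut_{\ka}(X)$ is a finite solvable group, then $X/G$ is $\ka$-rational.
\end{proposition}

\section{Del Pezzo surfaces of degree $3$}

Let $X$ be a smooth cubic surface with a $\ka$-point and with equation $F = 0$. A group $G \subset \Aut_{\ka}(X)$ is finite, and it acts linearly on the space $V = H^0(\XX, -K_{\XX})$ of linear forms. For an abelian subgroup $N \subset G$ we have the eigenspace decomposition $V = \bigoplus V_\lambda$. The characters $\lambda$ with $V_\lambda \neq 0$, written additively, are the \emph{weights} of $N$. We always take the coordinates $x,y,z,t$ to be eigenvectors, and we denote by $\chi$ the character by which $N$ acts on $F$. If $N$ is normal in $G$, then $\Sigma$ permutes the spaces $V_\lambda$.

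\begin{lemma}
\label{weights}
For every character $\lambda$ one has $\dim V_\lambda \leqslant \dim V_{\chi - 2\lambda}$.
\end{lemma}

\begin{proof}
Set to zero all coordinates whose weight is not $\lambda$. On the resulting projective space, of dimension $\dim V_\lambda - 1$, the partial derivatives of $F$ have no common zero. So at least $\dim V_\lambda$ of them do not vanish identically there. These can only be derivatives with respect to coordinates of weight $\chi - 2\lambda$.
\end{proof}

\begin{lemma}
\label{two}
If an abelian normal subgroup $N \subset G$ has exactly two weights, then $X/N$ has a standard model.
\end{lemma}

\begin{proof}
The two eigenspaces define an $N$-invariant map $\Pro^3 \dashrightarrow W$, where $W$ is $\Pro^2 \times \Pro^0$ or $\Pro^1 \times \Pro^1$. The closures of its fibres are lines, and only finitely many lines lie on $\XX$. Hence $\XX \dashrightarrow W$ is dominant of degree at most $3$. This degree is a multiple of $|N| \geqslant 2$, so it equals $|N|$. Now apply Remark \ref{descent}.
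\end{proof}

The next lemma includes a quadric, for use in Section 4. By the \emph{even sign changes} we mean the group $\VG_4 \subset \mathrm{PGL}_4(\kka)$ of matrices $\diag(\pm1,\pm1,\pm1,\pm1)$ with determinant $1$.

\begin{lemma}
\label{klein}
Put $q = x^2+y^2+z^2+t^2$. Let $\XX$ be a smooth cubic $tq + \alpha xyz = 0$ or the quadric $q = 0$. If the even sign changes form a normal subgroup $N$ of $G$, then $X/N$ has a standard model.
\end{lemma}

\begin{proof}
For the quadric put $\alpha = 0$. The functions
$$
u = \frac{xt}{yz}, \qquad v = \frac{yt}{zx}, \qquad w = \frac{zt}{xy}
$$
define an isogeny with kernel $N$ from the torus $xyzt \neq 0$ onto $\Gm^3$. Dividing $tq + \alpha xyz$ by $xyz$, we see that the part of $\XX$ in this torus is the preimage of
$$
uvw + u + v + w + \alpha = 0.
$$
This equation defines a divisor $W$ of type $(1,1,1)$ in $(\Pro^1)^3$. It is smooth in $\Gm^3$, because the isogeny is \'etale. It is smooth along $u = 0$ and $u = \infty$, which cut it in the smooth curves $v+w+\alpha = 0$ and $vw+1 = 0$ of $\Pro^1 \times \Pro^1$; the same holds for $v$ and $w$. By adjunction, $W$ is a del Pezzo surface of degree $6$.

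The coordinate planes are the only $N$-invariant planes, so $\Sigma$ permutes them. It therefore permutes the pencils $\langle xt,yz \rangle$, $\langle yt,zx \rangle$ and $\langle zt,xy \rangle$, and Remark \ref{descent} applies.
\end{proof}

We now consider elementary abelian $p$-groups for $p = 2$, $p = 3$ and $p \geqslant 5$.

\begin{lemma}
\label{p2}
If a minimal normal subgroup $N \subset G$ is an elementary abelian $2$-group, then $X/N$ has a standard model.
\end{lemma}

\begin{proof}
If $|N| = 2$, use Lemma \ref{two}. Otherwise $N \cap \mathrm{SL}(V)$ is nontrivial and normal in $G$, hence equal to $N$. So $N$ is the group of even sign changes, and its weights are its four characters. Let $t$ be the coordinate of weight $\chi$. The cubic monomials of weight $\chi$ are $tx^2$, $ty^2$, $tz^2$, $t^3$ and $xyz$. The first four occur in $F$, since no coordinate point is a singular point of $\XX$. After rescaling the coordinates, Lemma \ref{klein} applies.
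\end{proof}

Let $D \cong \CG_3^3$ be the group of matrices $\diag(a,b,c,d)$ whose entries are cube roots of unity, modulo scalars. Its characters are $a^ib^jc^kd^l$ with $i+j+k+l \equiv 0 \pmod 3$. Up to a permutation of coordinates, its subgroups of order $9$ are therefore
\begin{equation}
\label{nine}
\{a = b\}, \qquad \{abc = 1\}, \qquad \{ab = cd\}.
\end{equation}
They contain $\diag(1,1,\omega,\omega)$, $\diag(1,1,1,\omega)$ and $\diag(1,\omega,1,\omega)$ respectively. Thus each of them has a subgroup of order $3$ with two weights. In the first two cases no other subgroup of order $3$ has eigenspaces of the same dimensions, so these two groups are never minimal normal subgroups of $G$.

\begin{lemma}
\label{p3}
If a minimal normal subgroup $N \subset G$ is an elementary abelian $3$-group, then $X/N$ has a model that is standard or is a smooth cubic surface.
\end{lemma}

\begin{proof}
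We have $N \subset D$, and Lemma \ref{weights} reads $\dim V_\lambda \leqslant \dim V_{\lambda + \chi}$. So $\dim V_\lambda$ is constant on the cosets of $\langle \chi \rangle$. Since $3$ does not divide $\dim V = 4$, we get $\chi = 0$. That is, $F$ is a combination of $N$-invariant monomials. By Lemma \ref{two} and the discussion above, three groups remain.

Let $N = D$. Then $F = x^3+y^3+z^3+t^3$ after rescaling, and $(x^3:y^3:z^3:t^3)$ maps $\XX$ onto a plane with degree $27$. As $\Sigma$ permutes the coordinates up to scalars, this plane is a model.

Let $N = \langle \diag(1,1,\omega,\omega^2) \rangle$. By smoothness $z^3$ and $t^3$ occur in $F$, so after rescaling
\begin{equation}
\label{special}
F = C(x,y) + L(x,y)zt + z^3 + t^3,
\end{equation}
where $L$ is linear and, again by smoothness, the cubic $C$ has three distinct roots. Put $z' = z^2/t$ and $t' = t^2/z$. The map $(x:y:z':t')$ from $\{zt \neq 0\}$ onto $\{z't' \neq 0\}$ is the quotient by the free action of $N$. It sends $\XX$ to the cubic surface $W$ given by
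\begin{equation}
\label{newcubic}
C(x,y) + z't'\bigl(L(x,y) + z' + t'\bigr) = 0.
\end{equation}
Thus $W$ is smooth where $z't' \neq 0$. At a singular point with $z't' = 0$ both derivatives of $C$ would vanish, giving $x = y = 0$. Then both derivatives of $z't'(z'+t')$ would vanish, giving $z' = t' = 0$. So $W$ is smooth. The group $\Sigma$ preserves $\langle x,y \rangle$ and permutes $z,t$ up to scalars. Hence it preserves $\langle x,y,z',t' \rangle$, and $W$ is a model.

Let $N = \{ab = cd\} = \langle \diag(\omega,\omega^2,1,1), \diag(1,1,\omega,\omega^2) \rangle$. The only invariant cubic monomials are cubes, so again $F = x^3+y^3+z^3+t^3$ after rescaling. Put also $x' = x^2/y$ and $y' = y^2/x$. The map $(x':y':z':t')$ is an isogeny of tori with kernel $N$, and it sends $\XX$ to the smooth cubic
$$
x'y'(x'+y') + z't'(z'+t') = 0.
$$
The group $\Sigma$ permutes $x,y,z,t$ up to scalars. Since it normalizes $N$, it respects the partition $\{x,y\}$, $\{z,t\}$. So it permutes $x',y',z',t'$ up to scalars, and this cubic is a model.
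\end{proof}

\begin{lemma}
\label{p5}
Let $N \subset G$ be a nontrivial elementary abelian $p$-group, where $p \geqslant 5$. Then $|N| = 5$, and in suitable coordinates
$$
F = x^2y + y^2z + z^2t + t^2x.
$$
If $N$ is normal in $G$, then $X/N$ has a standard model.
\end{lemma}

\begin{proof}
As $p \neq 3$, we can multiply the action of $N$ on $V$ by a character so that $\chi = 0$. Let $\lambda$ be a nonzero weight. By Lemma \ref{weights} every $(-2)^n\lambda$ is a weight. There are at most four weights, so $p$ divides $(-2)^n - 1$ for some $1 \leqslant n \leqslant 4$. Hence $p = 5$, the weights are exactly $\lambda, 3\lambda, 4\lambda, 2\lambda$, and $|N| = 5$.

Let $x,y,z,t$ have these weights. The invariant cubic monomials are $x^2y$, $y^2z$, $z^2t$ and $t^2x$, and by smoothness all of them occur in $F$. The matrix of their exponents has determinant $15$. So we can rescale all four coefficients to $1$, and the map $(x^2y:y^2z:z^2t:t^2x)$ of $\Pro^3$ is an isogeny of tori of degree $15/3 = 5$, with kernel $N$. It sends $\XX$ to a plane. If $N$ is normal, then $\Sigma$ permutes the coordinates and preserves $F$, both up to scalars. It therefore permutes the four monomials up to scalars, and the plane is a model.
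\end{proof}

\begin{lemma}
\label{A5}
If $G$ is not solvable, then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
By Burnside's theorem $G$ has an element of prime order $p \geqslant 5$. By Lemma \ref{p5} only one smooth cubic surface over $\kka$ has such an automorphism. So $\XX$ is the Clebsch cubic
$$
x_1 + \dots + x_5 = x_1^3 + \dots + x_5^3 = 0.
$$

We recall why $\Sigma$ permutes the five planes $x_i = 0$, which form the Sylvester pentahedron. The polar quadric of a point $(a_1:\dots:a_5)$ of the hyperplane $\sum x_i = 0$ is the form $\sum a_ix_i^2$ on this hyperplane. Its kernel is given by $a_1x_1 = \dots = a_5x_5$, and has dimension at least $2$ exactly when three of the $a_i$ vanish. This singles out the ten permutations of the point $(1:-1:0:0:0)$, and the planes $x_i = 0$ are the only planes containing six of them.

Since $\sum x_i = 0$ is the only linear relation among the $x_i$, the group $\Sigma$ acts on the functions $x_i/x_j$ by permuting indices. The resulting homomorphism $\Sigma \to \SG_5$ is injective on $G$, so $G$ is $\AG_5$ or $\SG_5$. The image of the Galois group centralizes $\AG_5$ and is therefore trivial. Hence $X$ is the Clebsch cubic over $\ka$, and $G$ permutes its coordinates.

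In the homogeneous coordinate ring of $X$ we have
$$
f(\theta) = \prod_{i=1}^5 (\theta - x_i) = \theta^5 + a\theta^3 + b\theta + c,
$$
where $a,b,c$ have degrees $2,4,5$ and freely generate the $\SG_5$-invariants. With $\delta = \prod_{i<j}(x_i - x_j)$ we obtain
$$
\ka(X)^{\SG_5} = \ka\left(\frac{b}{a^2}, \frac{c^2}{a^5}\right), \qquad
\ka(X)^{\AG_5} = \ka\left(\frac{b}{a^2}, \frac{c^2}{a^5}, \frac{\delta}{a^5}\right).
$$
The first field is rational. To treat the second, write $f' = 5(\theta^2 - r)(\theta^2 - s)$, so that $r+s = -3a/5$ and $rs = b/5$. The discriminant $\delta^2$ is $5^5$ times the product of the critical values of $f$, that is,
$$
\delta^2 = 5^5(c^2 - R)(c^2 - S), \qquad R = r(r^2+ar+b)^2, \quad S = s(s^2+as+b)^2.
$$
Both $R+S$ and $h = (R-S)/(r-s)$ are symmetric in $r$ and $s$. So they are elements of $\ka[a,b]$, of degrees $10$ and $8$. Setting $s = 0$ shows that $h \neq 0$. The functions
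$$
\xi = \frac{2c^2 - R - S}{ah}, \qquad \eta = \frac{\delta}{ah}
$$
lie in $\ka(X)^{\AG_5}$ and satisfy
$$
\xi^2 - \frac{4}{5^5}\,\eta^2 = \frac{(R-S)^2}{a^2h^2} = \frac{(r-s)^2}{a^2} = \frac{9}{25} - \frac{4}{5} \cdot \frac{b}{a^2}.
$$
Thus $\ka(\xi,\eta)$ contains $b/a^2$, and with it $h/a^4$ and $(R+S)/a^5$. It then contains $c^2/a^5$ and $\delta/a^5$. Therefore $\ka(X)^{\AG_5} = \ka(\xi,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G|$. By Lemma \ref{A5} we may assume that $G$ is solvable. Let $N$ be a minimal normal subgroup of $G$. If $X/N$ has a standard model, then Proposition \ref{standard} finishes the proof. Otherwise, by Lemmas \ref{p2}, \ref{p3} and \ref{p5}, the group $N$ is a $3$-group and some model of $X/N$ is a smooth cubic surface. The induction hypothesis applies to this model unless $|G/N|$ is $1$ or $3$.

In that case $G$ is a $3$-group, so $N$ is central of order $3$. By Lemma \ref{two} it has three weights, so it is the excluded group and $F$ has the form \eqref{special}. Hence $G \neq N$ and $|G| = 9$. Any $g \in G$ commutes with $N$, so it multiplies $z$ and $t$ by scalars. These scalars have equal cubes by \eqref{special}. Thus the element $g^3 \in N$ fixes $z/t$, and $g^3 = 1$. So $G \cong \CG_3^2$ is one of the groups \eqref{nine}, and it has a subgroup with two weights. We conclude by Lemma \ref{two} and Proposition \ref{standard}.
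\end{proof}

\section{Del Pezzo surfaces of degree $6$, $8$ and $9$}

It remains to prove Proposition \ref{standard}. From Section 3 we use only Lemmas \ref{two} and \ref{klein}, which do not depend on it. Here $X$ is a smooth projective surface with a $\ka$-point, $G \subset \Aut_{\ka}(X)$ is finite, and $N$ is normal in $G$.

\begin{lemma}
\label{ruled}
If $\XX \cong \F_n$ with $n \geqslant 1$, then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
The ruling and the negative section are unique. So over $\ka$ there is an equivariant ruling $X \to B$ with an equivariant section. The conic $B$ has a $\ka$-point, hence $B/G \cong \Pro^1_{\ka}$. The generic fibre of $X/G \to B/G$ is a smooth curve of genus $0$, and the section gives a rational point on it.
\end{proof}

\begin{lemma}
\label{torus}
If $N$ acts by translations on a $\Sigma$-invariant open subset $T \cong \Gm^2$ of $\XX$, then $X/N$ has a standard model.
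\end{lemma}

\begin{proof}
The quotient $T/N$ is a torus. The group $\Sigma$ preserves the units of its coordinate ring, so it sends monomials to scalar multiples of monomials. It acts on the lattice of monomials through a finite group, which preserves a square or a hexagonal fan (see Subsection \ref{groups}). The action of $\Sigma$ extends to the corresponding toric surface.
\end{proof}

On a del Pezzo surface of degree $6$ over $\kka$ the six $(-1)$-curves form a hexagon, whose complement is a torus $T = \{uvw = 1\}$. The automorphism group of the surface is $T \rtimes \DG_{12}$. Here $\DG_{12}$, the symmetry group of the hexagon, is generated by the permutations of $u,v,w$ and their simultaneous inversion \cite[Subsection 6.2]{DI09}.

\begin{lemma}
\label{rotation}
Let $X$ be a del Pezzo surface of degree $6$. If $N$ has order $2$ or $3$ and its generator acts on the hexagon as a nontrivial rotation, then $X/N$ has a standard model.
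\end{lemma}

\begin{proof}
A nontrivial rotation of the lattice of monomials has no eigenvalue $1$, so $N$ has a fixed point on $T$. Take this point as the identity. Then $N$ is generated by $(u,v,w) \mapsto (u^{-1},v^{-1},w^{-1})$ or by $(u,v,w) \mapsto (v,w,u)$. Its fixed points on $T$ have coordinates $\pm 1$ in the first case and equal coordinates in the second. An element of $\Sigma$ permutes the functions $u,v,w$, possibly inverts all of them, and multiplies them by constants. As it preserves the set of fixed points, the constants are $\pm 1$ in the first case and are equal in the second.

Let $|N| = 2$. Then $\Sigma$ permutes $a = u - u^{-1}$, $b = v - v^{-1}$ and $c = w - w^{-1}$ up to sign, and the map $(a:b:c)$ is $N$-invariant. From $uvw = 1$ we get the law of cosines
$$
a^2 = b^2 + c^2 + bc\,(u + u^{-1}).
$$
So the field $K = \kka(b/a, c/a)$ contains $u + u^{-1}$, and likewise $v + v^{-1}$. The extension $K(u)$ has degree at most $2$ and contains $a$, hence $b$, hence $v$. Thus $(a:b:c)$ is a dominant map of degree $2$, and $\Pro^2$ is a model.

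Let $|N| = 3$. Put $(p_1,p_2,p_3) = (v-w,\, w-u,\, u-v)$ and
$$
(q_1,q_2,q_3) = (up_1,\, vp_2,\, wp_3) = (w^{-1} - v^{-1},\, u^{-1} - w^{-1},\, v^{-1} - u^{-1}).
$$
These six functions map $\XX$ to the smooth cubic surface
$$
p_1+p_2+p_3 = q_1+q_2+q_3 = 0, \qquad p_1p_2p_3 = q_1q_2q_3.
$$
The map is birational, since the ratios $q_i/p_i$ recover $u,v,w$. The span of the six functions is $\Sigma$-invariant, and a generator of $N$ acts on it with eigenvalues $\omega$ and $\omega^2$ only. So $X$ is $G$-equivariantly birational to a smooth cubic on which $N$ has two weights, and Lemma \ref{two} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{standard}]
We use induction on $|G|$, starting from Theorem \ref{classical}. For nontrivial $G$ it is enough either to prove rationality directly or to find a standard model of the quotient by some nontrivial normal subgroup.

\smallskip
\emph{Degree $9$.} Let $N$ be a minimal normal subgroup of $G$. Suppose first that $N$ is diagonalizable. If its fixed locus consists of three points, apply Lemma \ref{torus} to the complement of the triangle that they span. If it consists of a point and a line, blow up the point and apply Lemma \ref{ruled}.

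Otherwise two elements of $N$ have lifts $A,B \in \mathrm{SL}_3(\kka)$ that do not commute, and we may assume $AB = \omega BA$. In a suitable basis and up to scalars, $A = \diag(1,\omega,\omega^2)$ and $B$ permutes the coordinates cyclically. If a matrix commutes with $A$ and $B$ up to scalars, then its product with some $A^iB^j$ commutes with both and so is scalar. Hence $N = \langle A,B \rangle \cong \CG_3^2$, and $N$ is its own centralizer in $\mathrm{PGL}_3(\kka)$. Conjugation preserves commutators of lifts, so $G/N$ embeds in $\mathrm{SL}_2(\Z/3)$.

A subgroup of order $1$ or $3$ in $\mathrm{SL}_2(\Z/3)$ fixes a nonzero vector. So by minimality of $N$ the group $G/N$ has even order, and it contains the unique involution $-1$. This involution is induced by a transposition of coordinates. Thus $G$ has a normal subgroup $N'$ of order $18$ generated by $A$ and the permutations of coordinates. The invariants of the linear group generated by these matrices are the polynomials in
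$$
xyz, \qquad x^3+y^3+z^3, \qquad x^3y^3+y^3z^3+z^3x^3.
$$
So $\XX/N'$ is the quadric cone $\Pro(1,1,2)$. Blow up its vertex and apply Lemma \ref{ruled} to $G/N'$.

\smallskip
\emph{Degree $8$.} Here $\XX \cong \Pro^1 \times \Pro^1$. Let $N$ be a minimal normal subgroup of $G$. If $N$ interchanges the factors, then $|N| = 2$ by minimality, and $\XX/N \cong \operatorname{Sym}^2 \Pro^1 \cong \Pro^2$. Otherwise let $N_1$ and $N_2$ be the kernels of the actions of $N$ on the two factors. The product $N_1N_2$ is normal in $G$, and $\XX/N_1N_2 \cong \Pro^1 \times \Pro^1$. So we may assume that $N$ acts faithfully on both factors.

If $N$ is cyclic, it has four fixed points, and Lemma \ref{torus} applies to the complement of the four rulings through them. If not, then by Subsection \ref{groups} there are coordinates $r,s$ on the factors in which $N$ is generated by $(r,s) \mapsto (-r,-s)$ and $(r,s) \mapsto (1/r,1/s)$. The embedding
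$$
\bigl(rs+1 : \sqrt{-1}\,(rs-1) : \sqrt{-1}\,(r+s) : r-s\bigr)
$$
identifies $\XX$ with the quadric $x^2+y^2+z^2+t^2 = 0$, and $N$ with the even sign changes. Apply Lemma \ref{klein}.

\smallskip
\emph{Degree $6$.} If $G \cap T$ is nontrivial, apply Lemma \ref{torus} to it. Otherwise $G$ acts faithfully on the hexagon. If $G$ contains a nontrivial rotation, then a rotation of order $2$ or $3$ generates a normal subgroup, and Lemma \ref{rotation} applies. If not, $G$ is generated by one reflection. It preserves exactly one of the three pairs of opposite sides, so this pair is $\Sigma$-invariant. Contracting it gives $\Pro^1 \times \Pro^1$, and we are in the previous case.
\end{proof}

\end{document}
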